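\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb,tikz}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{dummy}{dummy}[section]
\newtheorem{theorem}[dummy]{Theorem}
\newtheorem{proposition}[dummy]{Proposition}
\newtheorem{lemma}[dummy]{Lemma}
\newtheorem{corollary}[dummy]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[dummy]{Definition}
\newtheorem{construction}[dummy]{Construction}
\newtheorem{example}[dummy]{Example}
\newtheorem{remark}[dummy]{Remark}
\numberwithin{equation}{subsection}

\newcommand{\bC}{\mathbf{C}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Vol}{\mathrm{Vol}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\fl}{\mathfrak{l}}
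\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fv}{\mathfrak{v}}
\newcommand{\fw}{\mathfrak{w}}

\title[Harvey-Lawson Fillings]{Harvey-Lawson Fillings of Legendrian Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A Legendrian surface can carry many constructible sheaves and bound no smooth exact Lagrangian. We show that one kind of singular point repairs this. On a connected Legendrian weave containing a half twist, every sheaf of microlocal rank one is induced by an embedded exact filling whose singularities are Harvey-Lawson cones, and finitely many such fillings account for the whole moduli space. This class includes the surfaces of all cubic planar graphs.

For a $3$-connected cubic planar graph, we bound the number of singular points of any unobstructed filling from below by a hyperbolic volume. The bound is attained on an infinite family, and the worst case in genus $g$ is asymptotic to $2g$.
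\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and Summary}

Which sheaves on a Legendrian come from Lagrangians? For the links of positive braids, exact fillings supply the torus charts of a cluster variety \cite{STWZ,CGGLSS}. For surfaces the supply can fail completely. Treumann and Zaslow \cite{TZ} attached a Legendrian surface $S_\Gamma\subset S^5$ to each cubic planar graph $\Gamma$ and identified its rank one sheaves with colorings of the faces by points of $\bP^1$. They proved that for simple $\Gamma$ there is no smooth oriented graded exact filling, and they asked what structure replaces the cluster charts.

In this paper we show that fillings still account for the sheaves, once they may have Harvey-Lawson cone points. This holds for the surfaces of \cite{TZ} and for a much larger class of Legendrian weaves. It holds at every point of the moduli space, however special or singular. We then determine how many cone points are needed, in terms of volumes of ideal hyperbolic polyhedra. Throughout, sheaves have coefficients in $\bC$.

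\subsection{Legendrian surfaces, singular fillings, and branes}

The Harvey-Lawson cone is
\[
\{(re^{is},re^{it},re^{-is-it}) : r\geq 0\}\subset\bC^3 .
\]
Its link is a Legendrian torus $T$, isotopic to the surface of the tetrahedron graph. The rank one sheaves on $T$ form a pair of pants $\Pi\cong\bP^1\setminus\{0,1,\infty\}$, which microlocal monodromy embeds in the two-dimensional torus of local systems on $T$ \cite{N,TZ}. Here and below, local systems carry the sign twist explained in \S\ref{sec:monodromy}.

\begin{definition}
Let $\Lambda\subset S^5$ be a closed connected Legendrian surface. A \emph{Harvey-Lawson filling} of $\Lambda$ is a closed connected subset $L\subset\bC^3$, equal to the cone over $\Lambda$ outside a compact set, together with points $p_1,\ldots,p_k\in L$ and a Darboux chart at each of them, such that:
\begin{enumerate}
\item in each chart, $L$ is the Harvey-Lawson cone;
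\item $L^\circ:=L\setminus\{p_1,\ldots,p_k\}$ is a smooth embedded exact Lagrangian, oriented and of Maslov class zero.
\end{enumerate}
A \emph{brane} on $L$ is a rank one local system on $L^\circ$ whose restriction to the link of each $p_j$ lies in $\Pi$. We call $L$ \emph{unobstructed} if it has a brane.
\end{definition}

So the branes on $L$ are cut out of the space of local systems by $k$ trinomial equations, like the gluing equations of a hyperbolic $3$-manifold. Each brane induces a rank one sheaf on $\Lambda$, and different branes induce different sheaves (\S\ref{sec:ends}).

The Legendrian weaves of Casals and Zaslow \cite{CZ} are $N$-sheeted versions of $S_\Gamma$. They are drawn from graphs on $S^2$ whose edges are colored by the simple transpositions of the symmetric group $S_N$, and their rank one sheaves are configurations of flags in $\bC^N$. We say a weave \emph{contains a half twist} if the edges met by some embedded arc spell a reduced word for the longest element of $S_N$. When $N=2$, any one edge is a half twist. In general one can create a half twist by drawing $\binom N2$ concentric circles in a face. This replaces the space of configurations by an affine bundle over it, so the condition places no limit on the singularities of that space.

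\begin{theorem}\label{thm:main}
Let $\Lambda\subset S^5$ be a connected Legendrian weave containing a half twist. Every sheaf of microlocal rank one on $\Lambda$ is induced by a brane on a Harvey-Lawson filling of $\Lambda$. Finitely many fillings suffice to induce all of them.
\end{theorem}

In particular, such a $\Lambda$ has an unobstructed filling if and only if it has a rank one sheaf.

The proof has two halves. If we add to the configuration one more flag $G$, in general position, then we can sweep across the weave and fill it one vertex at a time. The price of $G$ is $\binom N2$ extra handles on the Legendrian. These must be cancelled without moving $G$ out of general position, and the obvious cancellations make $G$ equal to a flag that is already present. We find other cancellations, using the $h$-principle for isotropic arcs and the sign twist in microlocal monodromy. They allow $G$ to range over a Zariski dense set.

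\begin{remark}
The theorem is false for connected weaves in general: see Example \ref{ex:needed}. We do not know whether it holds for every connected Legendrian surface with no Reeb chords of negative degree.
\end{remark}

\subsection{Singular points and hyperbolic volume}

Let $\Gamma$ be a $3$-connected cubic planar graph with $2g+2$ vertices, so that $S_\Gamma$ has genus $g$. Write $\sigma(\Gamma)$ for the least number of singular points of an unobstructed Harvey-Lawson filling of $S_\Gamma$.

Let $D(z_0,z_1,z_2,z_3)$ be the signed volume of the ideal hyperbolic tetrahedron with vertices $z_i\in\bP^1$. Its maximum is $v_3=1.0149\ldots$, attained by the regular tetrahedron. For a coloring $z$ of the faces of $\Gamma$, put
\begin{equation}\label{eq:vol}
\Vol(z)=\sum_{(a,b,c)}D(p,z_a,z_b,z_c),\qquad V(\Gamma)=\sup_z\Vol(z).
\end{equation}
The sum runs over the vertices of $\Gamma$, and $a,b,c$ are the faces at a vertex in counterclockwise order. By the five-term relation it does not depend on $p\in\bP^1$. It is the algebraic volume of an ideal polyhedron whose boundary is the triangulation dual to $\Gamma$.

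\begin{theorem}\label{thm:volume}
If $\Gamma$ is $3$-connected and has a face with $d$ sides, then
\[
V(\Gamma)/v_3\ \leq\ \sigma(\Gamma)\ \leq\ 2g+2-d .
\]
\end{theorem}

The lower bound assumes nothing about the topology of the filling or the way it was constructed. It does need the brane: one singular point is always enough for an obstructed filling (Proposition \ref{prop:flexible}).

\begin{corollary}\label{cor:lattice}
Let $P\subset\bC$ be a closed disk made of $m$ triangles of the equilateral lattice. Let $\Gamma$ be dual to the triangulated sphere obtained by coning off $\partial P$. Then $\sigma(\Gamma)=m$. The maximum of $\sigma(\Gamma)$ over $3$-connected graphs of genus $g$ is $2g-O(\sqrt g)$.
\end{corollary}

\begin{proof}
Color each vertex of $P$ by itself and the cone point by $\infty$. With $p=\infty$, the sum \eqref{eq:vol} consists of $m$ regular tetrahedra of the same sign, so $V(\Gamma)\geq mv_3$. If $d$ is the length of $\partial P$, then $2g+2-d=m$, and the two bounds agree. For each $g$ we can choose $P$ with $g+2$ vertices and $d=O(\sqrt g)$, while $\sigma\leq 2g-1$ always.
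\end{proof}

\subsection{Examples}

\begin{itemize}
\setlength{\itemsep}{8pt}
\item The tetrahedron and the triangular prism are the cases $m=1$ and $m=2$ of Corollary \ref{cor:lattice}, so $\sigma=1$ and $\sigma=2$.
\item For the cube, $g=3$ and $d=4$. The regular ideal octahedron has volume $3.66\ldots>3v_3$, so $\sigma=4$.
\item The faces of the cube can be colored with only three points of $\bP^1$. None of the ideal foams of \cite{TZ} carries this sheaf, because the four chambers at a vertex of a foam need four different colors. Theorem \ref{thm:main} provides a filling that does.
\end{itemize}

\subsection{Relation to previous works}

\subsubsection{Singular Lagrangians}
Nadler \cite{N} computed the sheaves on the Harvey-Lawson cone, and Joyce \cite{J} proposed admitting Lagrangians with this singularity into the Fukaya category. Treumann and Zaslow built singular exact fillings of $S_\Gamma$ from foams. The upper bound in Theorem \ref{thm:volume} is their construction, applied to a cone. For generic configurations of flags on a triangulation, Dimofte, Gabella and Goncharov \cite{DGGo} found the corresponding gluing equations. Non-exact smoothings of the foam fillings, and their curve counts, are studied in \cite{SSZ,SS}.

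\subsubsection{Sheaves and fillings}
For Legendrian links, Pan and Rutherford \cite{PR} realized every augmentation over $\bZ/2$ by an immersed filling, and embedded fillings do not suffice \cite{GR}. Our fillings have no double points. We use Li's cobordism functor \cite{L1,L2}, which builds on \cite{NS}, and the weave calculus of \cite{CZ,CGGS,CGGLSS}. The diagrams $\fu$ and $\fv$ of \S\ref{sec:construction} are the inductive weaves of \cite{CGGLSS}.

\subsubsection{Volume}
Bounding a number of tetrahedra by a volume is an idea of Gromov and Thurston. Sleator, Tarjan and Thurston \cite{STT} applied it to triangulations of the ball. The formula for $d\Vol$ that we use goes back to Neumann and Zagier \cite{NZ}; see also \cite{DGGo}. What is new in Theorem \ref{thm:volume} is that the bound holds for Lagrangians with no underlying triangulation.

\section{Weaves and constructible sheaves}

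\subsection{The wavefront}

Fix $N\geq 2$. An \emph{$N$-graph} $\fw\subset S^2$ has edges colored by $1,\ldots,N-1$, and vertices of three kinds:
\begin{enumerate}
\item trivalent, of a single color;
\item hexavalent, with colors $i$ and $i+1$ alternating;
\item a transverse crossing of colors $i$ and $j$, with $|i-j|>1$.
\end{enumerate}
Closed edges are allowed. The graph determines a front in $S^2\times\bR$ with $N$ sheets, in which sheets $i$ and $i+1$ cross over the edges of color $i$ \cite{CZ}. Over a trivalent vertex those two sheets are
\begin{equation}\label{eq:vertex}
z=\pm\,\mathrm{Re}\,w^{3/2},\qquad w\in\bC .
\end{equation}
The Legendrian lift $\Lambda(\fw)\subset J^1S^2$ is the \emph{weave}. It is an $N$-fold cover of $S^2$ branched over the trivalent vertices, so it is oriented, and its Maslov potential is constant. If it is connected, then $\fw$ has a trivalent vertex.

We identify $J^1S^2$ with a neighborhood of the real great sphere in $S^5$. Deleting a point of $S^5$, we regard $\Lambda(\fw)$ as a Legendrian in $\bR^5=J^1\bR^2$. Its front lies near the flying saucer, with the graph drawn on the upper side.

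\subsection{Configurations of flags}

By a \emph{sheaf on} a Legendrian $\Lambda\subset J^1\bR^2$ we mean a compactly supported constructible sheaf on $\bR^3$ with singular support in $\Lambda$. Unless we say otherwise, it has microlocal rank one for the given Maslov potential.

A \emph{configuration} on $\fw$ assigns a complete flag in $\bC^N$ to each face, so that the flags on the two sides of an edge of color $i$ differ in exactly their $i$th subspace. Isomorphism classes of sheaves on $\Lambda(\fw)$ are the $\GL_N$-orbits of configurations \cite[\S5]{CZ}. The stalk inside the saucer is $\bC^N$, and the sheets above a face give its flag. The crossing rule of \cite{STZ} then determines the sheaf along the rim and the lower side from the flag of the outer face. We use one letter for a configuration and for its sheaf.

In a disk where only color $i$ appears, the subspaces of dimensions $i-1$ and $i+1$ are constant. There we record the flag of a face $a$ as a point $z_a$ on the projective line of their quotient.

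\subsection{Microlocal monodromy}\label{sec:monodromy}

Given a spin structure on $\Lambda$, microlocalization turns a sheaf into a rank one local system on $\Lambda$. Changing the spin structure multiplies that local system by the corresponding sign character \cite{Gu}. The invariant object is a \emph{twisted} local system: a rank one local system on the stable oriented frame bundle, with holonomy $-1$ around the fiber. All our local systems, on surfaces and on $3$-manifolds, are twisted in this way.

For an oriented simple closed curve $\gamma\subset\Lambda$, let $h(\gamma)\in\bC^*$ be the holonomy, computed with a spin structure that bounds along $\gamma$. Up to sign, $h$ is a homomorphism on $H_1(\Lambda,\bZ)$. If the local system extends over a $3$-manifold in which $\gamma$ bounds an embedded disk, then $h(\gamma)=1$. Spin structures on a surface are quadratic refinements of its intersection form \cite{Jo}. So if $\beta$ and $\gamma$ meet transversely in one point, the Dehn twist $\tau_\beta$ satisfies
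\begin{equation}\label{eq:twist}
h(\tau_\beta\gamma)=-h(\gamma)\,h(\beta)^{\pm1}.
\end{equation}

Let $e$ be an edge joining two distinct trivalent vertices. Let $a,c$ be the faces along its sides and $b,d$ the faces at its ends. Over $e$ lies a simple closed curve $\gamma_e$, and for one of its orientations
\begin{equation}\label{eq:cross}
h(\gamma_e)=\frac{(z_b-z_a)(z_d-z_c)}{(z_b-z_c)(z_d-z_a)} .
\end{equation}
Up to a sign convention this is the cross-ratio formula of \cite[\S4]{TZ} and \cite[\S7]{CZ}. The sign is fixed by move (C) below, which shows that $h(\gamma_e)=1$ when $z_b=z_d$.

\begin{example}\label{ex:pants}
Color the tetrahedron graph by $0,\infty,1,x$. The three edges of a face have holonomies $x$, $1/(1-x)$ and $(x-1)/x$. Their product is $-1$, as \eqref{eq:twist} requires. This parametrizes the closed irreducible curve $\Pi$.
\end{example}

\section{Cobordisms and fillings}

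\subsection{The cobordism functor}

A \emph{cobordism} from $\Lambda_-$ to $\Lambda_+$ will mean a smooth embedded exact Lagrangian $C$ in the symplectization of $J^1\bR^2$, with negative end $\Lambda_-$ and positive end $\Lambda_+$. We require it to be oriented and graded, with a primitive that vanishes at both ends. Its Legendrian lift has no Reeb chords, and has a front over $\bR^2\times\bR_{>0}$ that is conical at both ends. We use the following results of Li.

\begin{theorem}[\cite{L1,L2}]\label{thm:li}
Restriction to the negative end and microlocalization identify the dg category of sheaves with singular support in the lift of $C$ with the fiber product
\[
\mathit{Sh}_{\Lambda_-}\times_{\mathit{Loc}(\Lambda_-)}\mathit{Loc}(C).
\]
Restriction to the positive end is a fully faithful functor $\Phi_C$ from this category to $\mathit{Sh}_{\Lambda_+}$. It is compatible with concatenation and invariant under compactly supported Hamiltonian isotopy. For the trace of a Legendrian isotopy it is the equivalence of \cite{GKS}.
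\end{theorem}

We say that $C$ \emph{carries} $F_-$ to $F_+$ if they are the two ends of a rank one sheaf on the lift of $C$. Their monodromies are then restrictions of one local system on $C$. If $C$ is a trivial cylinder over the complement of a disk in $\bR^2$, then $F_-$ and $F_+$ agree over that complement, because the front is a product there.

\subsection{Cone points as negative ends}\label{sec:ends}

Write $\Lambda\sqcup kT$ for the union of $\Lambda$ with $k$ copies of $T$, each in its own small Darboux ball. These balls can be moved freely by isotopies that fix $\Lambda$.

\begin{lemma}\label{lem:ends}
A Harvey-Lawson filling $L$ of $\Lambda$ with $k$ singular points gives a cobordism $C$ from $kT$ to $\Lambda$. Conversely, a connected cobordism of this kind gives such a filling. In both directions $C\cong L^\circ$, compatibly with the ends.
\end{lemma}

\begin{proof}
Suppose $L$ is given. If $k=0$, move $L$ off the origin. Otherwise give $\bC^3$ a Weinstein structure, standard at infinity, with $k$ radial zeros of index $0$ and $k-1$ zeros of index $1$. Its skeleton is a tree. A compactly supported Hamiltonian isotopy takes the singular germs of $L$ to Harvey-Lawson cones at the radial zeros. By general position it can be chosen to take $L^\circ$ off the tree.

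The complement of the tree is the symplectization of $S^5$, viewed as a connected sum of $k$ spheres. In it, $L^\circ$ has negative end $kT$. Delete a generic point of $S^5$, and move the tori to lie over disjoint disks in $\bR^2$. Normalize the primitive to vanish at the positive end. At the $j$th negative end the front is then a cone, translated vertically by a constant $c_j$. Replace $c_j$ by a function of the $\bR_{>0}$ coordinate that vanishes near $0$. This creates no Reeb chords, since the disks are disjoint.

For the converse, move the Harvey-Lawson cone off a closed ray from the origin by a small compactly supported Hamiltonian isotopy. It then lies in the symplectization of $\bR^5$, and so can be placed in the symplectization of any Darboux ball. Concatenate one copy with each negative end of $C$.
\end{proof}

We fix such a $C$ for each filling. A brane on $L$ then determines an object of the fiber product in Theorem \ref{thm:li}, and the sheaf it \emph{induces} is the image of that object under $\Phi_C$. By full faithfulness, different branes induce non-isomorphic sheaves.

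\begin{definition}
Write $(\Lambda_-,F_-)\prec(\Lambda_+,F_+)$ if, for some $k\geq0$ and some sheaf $E$ on $kT$, a cobordism from $\Lambda_-\sqcup kT$ to $\Lambda_+$ carries $F_-\oplus E$ to $F_+$. For weaves we write $(\fw,F)$ in place of $(\Lambda(\fw),F)$.
\end{definition}

This relation is transitive. The first assertion of Theorem \ref{thm:main} is that $\varnothing\prec(\fw,F)$ for every $F$. Our cobordisms will have no handles of index three, so they are connected whenever their positive end is.

\begin{example}\label{ex:needed}
For $N=3$, let $\fw$ be two theta graphs side by side, one of each color. The weave is connected. If $\ell\subset H$ is the flag of the face between them, then every nilpotent map $\bC^3\to\bC^3/H\to\ell$ preserves all the flags. So $\dim\mathrm{Ext}^0(F,F)\geq2$ for every sheaf $F$. On the other hand, a sheaf on $T$ has only scalar endomorphisms. Theorem \ref{thm:li} therefore gives $\mathrm{Ext}^0(F,F)=H^0(L^\circ)=\bC$ for an induced sheaf. No sheaf on this weave is induced by a filling.
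\end{example}

\subsection{Local moves}

The equivalence moves of $N$-graphs in \cite[Theorem 1.1]{CZ} and \cite[\S4]{CGGS} are Legendrian isotopies supported over a disk. Their traces carry a configuration to one with the same flags outside the disk. Whenever we use them, the flags inside will be determined by the flags outside. We need four more moves, each in a single color.

\begin{center}
\begin{tikzpicture}[scale=.6,thick]
\draw (-1.3,0)--(1.3,0); \node at (0,.6){$c$}; \node at (0,-.6){$a$};
\draw[->,thin] (2,0)--(3.4,0) node[midway,above]{(B)};
\draw (4,0)--(4.7,0) (6.3,0)--(7,0);
\draw (4.7,0) to[bend left=70] (6.3,0); \draw (4.7,0) to[bend right=70] (6.3,0);
\node at (5.5,0){$u$};
\begin{scope}[xshift=12cm]
\draw (0,0)--(90:1.4) (0,0)--(210:1.4) (0,0)--(330:1.4);
\draw[->,thin] (2,0)--(3.4,0) node[midway,above]{(T)};
\end{scope}
\begin{scope}[xshift=17.5cm]
\draw (90:.8)--(210:.8)--(330:.8)--cycle;
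\draw (90:.8)--(90:1.4) (210:.8)--(210:1.4) (330:.8)--(330:1.4);
\node at (0,0){$u$};
\end{scope}
\foreach \s/\n in {0/C,12/F}{
\begin{scope}[xshift=\s cm,yshift=-3.4cm]
\draw (-1.3,.9)--(-.6,0)--(-1.3,-.9) (-.6,0)--(.6,0) (1.3,.9)--(.6,0)--(1.3,-.9);
\node at (0,.6){$c$}; \node at (0,-.6){$a$}; \node at (1.3,0){$b$}; \node at (-1.3,0){$d$};
\draw[->,thin] (2,0)--(3.4,0) node[midway,above]{(\n)};
\end{scope}}
\begin{scope}[xshift=5.5cm,yshift=-3.4cm]
\draw (-1.3,.9) to[bend right=45] (1.3,.9); \draw (-1.3,-.9) to[bend left=45] (1.3,-.9);
\end{scope}
\begin{scope}[xshift=17.5cm,yshift=-3.4cm]
\draw (-1.3,.9)--(0,.45)--(1.3,.9) (0,.45)--(0,-.45) (-1.3,-.9)--(0,-.45)--(1.3,-.9);
\end{scope}
\end{tikzpicture}
\end{center}

They insert a \emph{bigon}, insert a \emph{triangle}, \emph{cut} along an edge, and \emph{flip} an edge. The cut joins the faces $b$ and $d$.

\begin{proposition}\label{prop:moves}
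Let $\fw'$ be obtained from $\fw$ by one of these four moves. If the configurations $F$ and $F'$ agree outside the disk of the move, then $(\fw,F)\prec(\fw',F')$. The cobordism depends only on the move. It uses no copy of $T$ for \textup{(B)} and \textup{(C)}, and one copy for \textup{(T)} and \textup{(F)}.
\end{proposition}

For (C) the hypothesis forces $z_b=z_d$. For (F) it says that $z_a,z_b,z_c,z_d$ are distinct.

\begin{proof}
(B) and (C). Pull back the front \eqref{eq:vertex} by the submersion
\[
w=t\mp x^2+iy,
\]
where $(x,y)$ is near the origin and $t$ is time. As $t$ increases through $0$, the graph undergoes (B) for the upper sign and (C) for the lower sign.

Put $w=(p+iq)^2$. The Legendre transform in $y$ turns the front into $z=\pm(t\mp x^2+q^2)^{3/2}$, over the $(x,q)$-plane. This is the standard Lagrangian handle of index $1$ or $2$ \cite{DR1}. The only small Reeb chord of a time slice occurs for $t>0$, and its length $2t^{3/2}$ is increasing. So after cutting off the dependence on $t$ away from the origin and stretching time, we get an embedded cobordism. Now pull back by $w$ the sheaf at a trivalent vertex, given by the points $z_a,z_c,z_u$ for (B) and $z_a,z_c,z_b$ for (C). This gives a sheaf with ends $F$ and $F'$.

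(T). This move is connected sum with $T$ \cite[Theorem 1.2]{CZ}. The dilations $(w,z)\mapsto(\epsilon^2w,\epsilon^3z)$ preserve \eqref{eq:vertex} and shrink the modification into a small Darboux ball. So there is a cobordism from $\Lambda(\fw)\sqcup T$ to $\Lambda(\fw')$ that is supported over the disk and has a single $1$-handle.

Local systems always extend over a $1$-handle. So for each sheaf $E$ on $T$, the cobordism carries $F\oplus E$ to a configuration that agrees with $F$ outside the disk. Over the disk, the two active sheets of $\Lambda(\fw')$ form a punctured torus, and the monodromy there is that of $E$. We get an isomorphism between two tori of local systems. It takes $\Pi$ into the curve traced out as $z_u$ varies. By Example \ref{ex:pants}, both curves are closed and irreducible, and $z_u$ is determined by the monodromy. Hence every allowed value of $z_u$ occurs.

(F). Apply (T) at the vertex $(a,c,d)$, with $z_u=z_b$. The edge between $a$ and $c$ now has the faces $u$ and $b$ at its ends. Apply (C) to it. The result is the flipped graph.
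\end{proof}

Over a bigon the two active sheets form an annulus. We call its core $\beta$ the \emph{belt}. It bounds the cocore of the handle, so $h(\beta)=1$. Put $z_a=0$ and $z_c=\infty$, so that $z_u\in\bC^*$. Changing $z_u$ changes the local system only on this annulus. The change is local, so we may compute it when the bigon is next to a trivalent vertex, using \eqref{eq:cross}. For any simple closed curve $\gamma$ meeting the belt transversely once, we find
\begin{equation}\label{eq:linear}
h(\gamma)=\text{(a nonzero constant independent of $z_u$)}\cdot z_u^{\pm1}.
\end{equation}

\subsection{Demazure weaves}

A \emph{diagram} $\fd:\omega\to\omega'$ is an $N$-graph in a rectangle that spells the word $\omega$ along the bottom and $\omega'$ along the top. We compose diagrams from right to left. We write $\bar\fd$ for the reflection of $\fd$ in a horizontal line, and $\nu\cdot\fd$ for $\fd$ with vertical strands $\nu$ added on its left.

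After a planar isotopy, every diagram is a composition of \emph{elementary} ones. Each of these alters a subword in one of the following ways:
\begin{itemize}
\item a braid move, $iji\to jij$ for $|i-j|=1$ or $ij\to ji$ for $|i-j|>1$;
\item a merge $ii\to i$;
\item a cup $\varnothing\to ii$, or a cap $ii\to\varnothing$.
\end{itemize}
A \emph{Demazure weave} is a composition of braid moves and merges.

The flags met along a word $\omega$ form a \emph{gallery} of type $\omega$. These galleries form an irreducible variety. Fix a reduced word $\Delta$ for the longest element of $S_N$. We recall two facts about flags.
\begin{enumerate}
\item[(G1)] If $\omega$ is reduced, the galleries of type $\omega$ form one $\GL_N$-orbit, and each is determined by its two ends. The ends of a gallery of type $\Delta$ are an arbitrary pair of opposite flags.
\item[(G2)] Let $G$ and $B$ be opposite. Among the flags that differ from $B$ only in the $i$th subspace, exactly one is not opposite to $G$. It is the next to last flag of the gallery from $G$ to $B$, for any reduced word ending in $i$.
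\end{enumerate}

\begin{lemma}\label{lem:demazure}
Let $\omega$ be a reduced word, and let $\fd,\fd':\Delta\omega\to\Delta$ be Demazure weaves. There is an open set $U$ of galleries of type $\Delta\omega$ with the following properties.
\begin{enumerate}
\item A gallery in $U$ extends uniquely over $\fd$ and over $\fd'$. Suppose $(\fw,F)$ contains $\fd$, with bottom gallery in $U$, and $(\fw',F')$ is the result of replacing $\fd$ by $\fd'$. Then $(\fw,F)\prec(\fw',F')$, by a cobordism independent of $F$. The same holds for $\bar\fd$ and $\bar\fd'$.
\item Given any gallery of type $\omega$, starting at a flag $B$, precede it by the gallery of type $\Delta$ from $G$ to $B$. The result lies in $U$ for all $G$ in a nonempty Zariski open set.
\end{enumerate}
\end{lemma}

\begin{proof}
A braid move is an isomorphism between varieties of galleries. A merge is a surjection, defined on the open set where the two outer flags differ. So the galleries that extend over a given Demazure weave form a nonempty invariant open set, and the extension is unique.

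Any two Demazure weaves from a word to a fixed reduced word for its Demazure product are related by equivalence moves and mutations \cite{CGGS}, \cite[Lemma 4.4]{CGGLSS}. A mutation exchanges the two ways of merging $iii\to i$, so it is a flip. Choose such a chain from $\fd$ to $\fd'$, and let $U$ be the set of galleries that extend over every weave in it. Then (1) follows from Proposition \ref{prop:moves}. The set $U$ is nonempty by irreducibility, and it is $\GL_N$-invariant. So (2) follows from (G1).
\end{proof}

\section{Cancelling a handle}

Move (B) adds a bigon with any value of $z_u$. In this section we remove one, for infinitely many values of $z_u$. Throughout, $\Lambda(\fw)$ is connected.

\subsection{Cancellation along a curve}

\begin{proposition}\label{prop:cancel}
Let $\fw'$ be obtained from $\fw$ by inserting a bigon. Let $\gamma\subset\Lambda(\fw')$ be a simple closed curve meeting the belt transversely once. There is a cobordism from $\Lambda(\fw')$ to $\Lambda(\fw)$ that carries $F'$ to $F$ whenever $F'$ extends $F$ and $h_{F'}(\gamma)=1$.
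\end{proposition}

\begin{proof}
First consider a model case. Let $\fw_0$ be obtained by inserting a bigon next to a trivalent vertex of $\fw$. Let $e$ be the edge from the bigon to that vertex, and put $\gamma_0=\gamma_e$. By \eqref{eq:cross}, the condition $h(\gamma_0)=1$ says that the faces at the two ends of $e$ have the same flag. Cutting along $e$ then returns $(\fw,F)$.

We reduce to this case by sliding the handle. Write $\Lambda=\Lambda(\fw)$. A Lagrangian $1$-handle on $\Lambda$ is attached along a \emph{framed arc} \cite{DR1}. This is an embedded isotropic arc $\alpha$ meeting $\Lambda$ only at its ends, with a unitary frame $(\dot\alpha,\nu)$ of the contact distribution along it, such that $(J\dot\alpha,\nu)$ spans $T\Lambda$ at both ends. A family of framed arcs gives a family of handle cobordisms starting at $\Lambda$. Let $\alpha$ and $\alpha_0$ be the framed arcs for $\fw'$ and $\fw_0$.

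Both handles are orientable. So after changing the sign of $\nu$ if necessary, the two arcs give frames of $T\Lambda$ with the same orientation at corresponding ends. Isotope $\gamma$ and $\gamma_0$ so that each runs through its handle on the side indicated by $\nu$, pushing any twisting out onto $\Lambda$. What remains of each curve is an embedded path in $\Lambda$ between the two feet.

Since $\Lambda$ is connected, an isotopy of $\Lambda$ takes the first path, with its framed endpoints, to the second. Extend it to a contact isotopy preserving $\Lambda$, and apply that to $\alpha$. We may now assume that $\alpha$ and $\alpha_0$ agree as framed arcs near their ends, and that $\gamma$ and $\gamma_0$ agree outside the handles.

The two frames together form a loop in $U(2)$. Its class in $\pi_1U(2)=\bZ$ is, up to sign, half the difference between the Maslov indices of $\gamma$ and $\gamma_0$. Both indices are zero, so the loop is contractible. By the $h$-principle for isotropic immersions \cite{EMi}, $\alpha$ and $\alpha_0$ are homotopic through framed isotropic immersions, fixed near the ends. In dimension five, a generic one-parameter family of such arcs has no self-intersections and no interior intersections with the surface $\Lambda$.

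We obtain a family of handle cobordisms, and with it a Legendrian isotopy from $\Lambda(\fw')$ to $\Lambda(\fw_0)$ taking $\gamma$ to $\gamma_0$. The handle of $\fw'$, followed by the trace of this isotopy, is Hamiltonian isotopic to the handle of $\fw_0$. By Theorem \ref{thm:li}, the isotopy therefore takes $F'$ to a configuration on $\fw_0$ that extends $F$. It preserves monodromy, so that configuration has $h(\gamma_0)=1$. Finish with the model case.
\end{proof}

\subsection{A curve with holonomy of infinite order}

The proposition is most useful when there are many holonomies to choose from. The sign in \eqref{eq:twist} lets us create them.

\begin{lemma}\label{lem:harmonic}
At a trivalent vertex of $(\fw,F)$, choose the coordinate in which the three faces are $0,\infty,1$. Let $(\fw^\sharp,F^\sharp)$ be obtained by inserting a triangle there, with $z_u=-1$. Then $(\fw^\sharp,F^\sharp)\prec(\fw,F)$, by a cobordism independent of $F$. Some simple closed curve on $\Lambda(\fw^\sharp)$ has holonomy $2$.
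\end{lemma}

\begin{proof}
Flip the edge between the faces $-1$ and $1$. The result is $\fw$ with a bigon, colored $-1$, on the edge between $0$ and $\infty$. Let $e$ be the edge from this bigon to the vertex. The curve $\gamma_e$ meets the belt $\beta$ once, and $h(\gamma_e)=-1$ by \eqref{eq:cross}. Since $h(\beta)=1$, equation \eqref{eq:twist} gives $h(\tau_\beta\gamma_e)=1$. Apply Proposition \ref{prop:cancel} to the curve $\tau_\beta\gamma_e$.

For the last assertion, the edge of $\fw^\sharp$ between $-1$ and $\infty$ has the faces $1$ and $0$ at its ends. Its holonomy is $2^{\pm1}$.
\end{proof}

\begin{lemma}\label{lem:infinite}
Suppose $|h_F(\delta)|\neq1$ for some simple closed curve $\delta\subset\Lambda(\fw)$. Let $\fw'$ be obtained by inserting a bigon on any edge. For infinitely many values of $z_u$, the extension $F'$ of $F$ satisfies $(\fw',F')\prec(\fw,F)$.
\end{lemma}

\begin{proof}
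Choose a simple closed curve $\gamma$ meeting the belt once. Pushing one foot of the handle $n$ times around $\delta$ gives another such curve $\gamma_n$. It is homologous to $\gamma+n\delta$, modulo the belt. Hence $h(\gamma_n)=\pm h(\gamma)h(\delta)^n$. By \eqref{eq:linear}, the equation $h(\gamma_n)=1$ has exactly one solution $z_u$, and different $n$ give different solutions. Apply Proposition \ref{prop:cancel}.
\end{proof}

\section{Construction of fillings}\label{sec:construction}

We now prove Theorem \ref{thm:main}. Let $F$ be a configuration on $\fw$, and let $\Delta$ be the word of the half twist. Apply Lemma \ref{lem:harmonic} at a trivalent vertex. The new weave is still connected and still contains the half twist. So we may assume that some curve has holonomy $2$.

For a diagram $\fd:\Delta\to\Delta$, let $\langle\fd\rangle$ be the $N$-graph on $S^2$ obtained by gluing top to bottom and capping off the two sides. We call the faces containing these caps the left and right \emph{poles}. Deleting the endpoints of the half twist arc and cutting along it, we write $\fw=\langle\fm\rangle$. Let $B_-$ and $B_+$ be the flags at the left and right poles. After a Legendrian isotopy, the right pole is the outer face.

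\subsection{Adjoining a flag}

\begin{construction}
For each color $i$, choose a sequence of braid moves $\fl_i$ from $\Delta$ to a reduced word that begins with $i$. Define $\fu_i:i\Delta\to\Delta$ by applying $\fl_i$, merging the first two letters, and applying $\bar\fl_i$. Write $\Delta=i_\ell\cdots i_1$, and set
\[
\fm_0=\fm,\qquad \fm_j=\fu_{i_j}\circ(i_j\cdot\fm_{j-1})\circ\bar\fu_{i_j}.
\]
Then $\fm_\ell=\fu\circ(\Delta\cdot\fm)\circ\bar\fu$ for a Demazure weave $\fu:\Delta\Delta\to\Delta$.
\end{construction}

A configuration on $\langle\fm_\ell\rangle$ that restricts to $F$ on $\fm$ is determined by the flag $G$ at the left pole. When it exists we call it $F^G$.

\begin{proposition}\label{prop:remove}
For a Zariski dense set of flags $G$, the configuration $F^G$ exists and $(\langle\fm_\ell\rangle,F^G)\prec(\fw,F)$.
\end{proposition}

\begin{proof}
In $\langle\fm_j\rangle$, the top of $\fu_{i_j}$ is glued to the bottom of $\bar\fu_{i_j}$. The braid moves $\bar\fl_{i_j}$ and $\fl_{i_j}$ that meet there cancel by equivalences. The two new trivalent vertices are then joined by two edges: the one left by the cancellation, and the new strand $i_j$ running around the sphere. So the left pole is a bigon. Deleting the bigon and cancelling the remaining pair $\fl_{i_j},\bar\fl_{i_j}$ leaves $\langle\fm_{j-1}\rangle$.

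Thus, up to equivalences, $\langle\fm_j\rangle$ comes from $\langle\fm_{j-1}\rangle$ by move (B). In particular each of these weaves is connected and keeps a curve of holonomy $2$.

Put $G_0=B_-$, and let $G_j$ be the flag at the left pole of $\langle\fm_j\rangle$. Given $G_1,\ldots,G_{j-1}$, Lemma \ref{lem:infinite} provides infinitely many choices of $G_j$ for which the $j$th bigon can be removed. The galleries $(B_-,G_1,\ldots,G_\ell)$ form an iterated $\mathbf{A}^1$-bundle, and a subset with infinitely many choices at each stage is Zariski dense in it. By (G1), the last flag $G=G_\ell$ identifies this bundle with the open set of flags opposite to $B_-$.
\end{proof}

\subsection{Sweeping across the weave}

\begin{construction}
For each color $i$, choose a sequence of braid moves $\fr_i$ from $\Delta$ to a reduced word that ends with $i$. Define $\fv_i:\Delta i\to\Delta$ by applying $\fr_i$, merging the last two letters, and applying $\bar\fr_i$. For any word $\omega$, let $\fv_\omega:\Delta\omega\to\Delta$ absorb the letters of $\omega$ in this way, from left to right.
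\end{construction}

Suppose $G$ is opposite to every flag in a gallery of type $\omega$. Then by (G2) the corresponding gallery of type $\Delta\omega$, starting at $G$, extends over $\fv_\omega$.

\begin{proposition}\label{prop:sweep}
For all $G$ in a nonempty Zariski open set, the configuration $F^G$ exists and $\varnothing\prec(\langle\fm_\ell\rangle,F^G)$.
\end{proposition}

\begin{proof}
Write $\fm=\fe_n\circ\cdots\circ\fe_1$, where $\fe_s:\omega_{s-1}\to\omega_s$ is elementary and $\omega_0=\omega_n=\Delta$. Put
\[
\fc_s=\big\langle\,\fv_{\omega_s}\circ\big(\Delta\cdot(\fe_s\circ\cdots\circ\fe_1)\big)\circ\bar\fv_\Delta\,\big\rangle .
\]
Take $G$ opposite to every flag of $F$. Then $\fc_s$ has a unique configuration $F_s$ with $G$ at the left pole and with the flags of $F$ on $\fe_1,\ldots,\fe_s$. The galleries at the top and the bottom match by (G1), since both run from $G$ to $B_+$. We will impose finitely many further nonempty open conditions on $G$.

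\medskip
\emph{Step 1: $\varnothing\prec(\fc_0,F_0)$.} The graph $\fc_0=\langle\fv_\Delta\circ\bar\fv_\Delta\rangle$ is built from $\langle\mathrm{id}_\Delta\rangle$ by repeatedly inserting an elementary diagram together with its reflection. For a braid move this is an equivalence, and for a merge it is (B). So it is enough to treat $\langle\mathrm{id}_\Delta\rangle$, which has a single orbit of configurations by (G1).

That weave is Legendrian isotopic to the union of the $1$-jets of the functions $j\epsilon x_3$ on $S^2$, for $j=1,\ldots,N$. Put $f=x_3\,\rho(|x|)$ on $\bR^3$. Here $\rho$ is positive and nondecreasing, constant near $0$, and equal to the identity for large arguments. Then $\partial f/\partial x_3>0$. So the graphs of $j\epsilon\,df$ are $N$ disjoint Lagrangian planes in $\bC^3$. They are conical at infinity, with the required link. By Theorem \ref{thm:li} they induce a sheaf, which must be the given one.

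\medskip
\emph{Step 2: $(\fc_{s-1},F_{s-1})\prec(\fc_s,F_s)$.} Suppose $\fe_s$ alters a subword by $\fe:\nu\to\nu'$. By a planar isotopy, absorb the letters to the left of $\nu$ before applying $\fe$. Then $\fc_s$ comes from $\fc_{s-1}$ by the local replacement
\[
\fv_\nu\quad\rightsquigarrow\quad\fv_{\nu'}\circ(\Delta\cdot\fe).
\]

If $\fe$ is a braid move, then $\nu$ is reduced and both sides are Demazure weaves $\Delta\nu\to\Delta$. Lemma \ref{lem:demazure} applies, under a nonempty open condition on $G$.

Otherwise $\fe$ involves a single color $i$. By equivalences, we cancel or insert pairs $\fr_i,\bar\fr_i$ until both sides begin with $\fr_i$, end with $\bar\fr_i$, and have only vertices of color $i$ between. Let $H$ be the flag just left of the last strand produced by $\fr_i$. By (G2) it is not opposite to $G$, so it differs from all the flags of $F$. There are three cases.
\begin{itemize}
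\item \emph{A merge}, with distinct flags $B_0,B_1,B_2$. The two sides are the two ways of merging $iii\to i$. The flags $H,B_0,B_1,B_2$ are distinct, so this is (F).
\item \emph{A cup}, creating the gallery $B_0,B_1,B_0$. The left side is a single strand between $H$ and $B_0$. On the right side both ends of the cup are attached to this strand, enclosing a bigon with flag $B_1$. This is (B).
\item \emph{A cap}, closing the gallery $B_0,B_1,B_0$. On the left side two trivalent vertices are joined by an edge between $H$ and $B_1$. The faces at both ends of that edge have the flag $B_0$. Cutting along it gives the right side, so this is (C).
\end{itemize}

\emph{Step 3.} We have reached $\fc_n=\langle\fv_\Delta\circ(\Delta\cdot\fm)\circ\bar\fv_\Delta\rangle$. Both $\fv_\Delta$ and $\fu$ are Demazure weaves $\Delta\Delta\to\Delta$. Under one more open condition on $G$, Lemma \ref{lem:demazure} lets us replace $\fv_\Delta$ by $\fu$ and $\bar\fv_\Delta$ by $\bar\fu$. The result is $(\langle\fm_\ell\rangle,F^G)$.
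\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

The dense set of Proposition \ref{prop:remove} meets the open set of Proposition \ref{prop:sweep}. For $G$ in both,
\[
\varnothing\prec(\langle\fm_\ell\rangle,F^G)\prec(\fw,F).
\]
By Lemma \ref{lem:ends}, $F$ is induced by a brane on a Harvey-Lawson filling.

It remains to prove finiteness. The filling depends on $F$ only through the choice of the curves $\gamma_1,\ldots,\gamma_\ell$ along which the bigons were cancelled in Proposition \ref{prop:remove}. Keep these curves fixed, and let $F$ vary in the variety of configurations of the original graph. The flag inserted in Lemma \ref{lem:harmonic} depends regularly on $F$. By \eqref{eq:linear}, the equations $h(\gamma_j)=1$ then determine $G_1,\ldots,G_\ell$ in turn as regular functions of $F$.

The conditions used in Proposition \ref{prop:sweep} are open in the pair $(F,G)$. So the same filling induces every configuration in a Zariski neighborhood of the given one. The variety of configurations is quasi-compact, and finitely many such neighborhoods cover it. \qed

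\section{Counting singular points}

In this section $N=2$ and $\Gamma$ is $3$-connected. Let $\cM$ be the space of colorings modulo $\mathrm{PGL}_2$. It is a smooth irreducible variety of dimension $g$. Starting from the three faces at one vertex, the cross-ratios \eqref{eq:cross} determine all the other colors. So monodromy embeds $\cM$ in the torus of local systems on $S_\Gamma$.

\subsection{A one-form on the period domain}

Let $\Sigma$ be a closed oriented surface. On its torus of local systems consider the real one-form
\[
\eta_\Sigma=\sum_j\big(\log|a_j|\,d\arg b_j-\log|b_j|\,d\arg a_j\big),
\]
where $a_j,b_j$ are the holonomies along a symplectic basis. Signs of holonomies do not affect it. At a local system $\rho$, it is the cup product pairing of $\log|\rho|$ with $d\arg\rho$ in $H^1(\Sigma,\bR)$. For a compact oriented $3$-manifold $Y$, the image of $H^1(Y,\bR)$ in $H^1(\partial Y,\bR)$ is isotropic. Hence
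\begin{equation}\label{eq:isotropic}
\sum_{\Sigma\subset\partial Y}\eta_\Sigma=0\quad\text{on the space of local systems on $Y$.}
\end{equation}

Let $D(x)$ be the Bloch-Wigner dilogarithm, the volume of an ideal tetrahedron of cross-ratio $x$. It satisfies $dD=\log|x|\,d\arg(1-x)-\log|1-x|\,d\arg x$. So by Example \ref{ex:pants},
\begin{equation}\label{eq:dilog}
\eta_T\vert_\Pi=\pm\,dD(x).
\end{equation}

\subsection{The cone filling}

\begin{proposition}\label{prop:cone}
If $\Gamma$ has a face with $d$ sides, then $\sigma(\Gamma)\leq2g+2-d$. Moreover $\eta_{S_\Gamma}=\pm\,d\Vol$ on $\cM$.
\end{proposition}

\begin{proof}
The dual of $\Gamma$ is a simplicial sphere with $2g+2$ triangles. Let $v$ be its vertex dual to the given face. The complement of the open star of $v$ is a disk $P$ with $m=2g+2-d$ triangles. Choose a shelling $P_1\subset\cdots\subset P_m=P$. Let $\Gamma_j$ be dual to the sphere obtained by coning $\partial P_j$ to $v$.

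Then $\Gamma_1$ comes from the theta graph by (T). The graph $\Gamma_{j+1}$ comes from $\Gamma_j$ by (T) if the new triangle is attached along one edge, and by (F) if it is attached along two. The theta graph comes from a circle by (B), so it is filled as in Step 1 of Proposition \ref{prop:sweep}. We get a filling with $m$ singular points. By Proposition \ref{prop:moves} it induces every coloring whose colors are all distinct.

For the second assertion, follow both sides along this sequence. They vanish for the theta graph. Consider move (T) at a vertex $(a,b,c)$. Taking $p=z_u$ in \eqref{eq:vol} shows that $\Vol$ changes by $-D(z_u,z_a,z_b,z_c)$. The move adds a torus summand to the surface. So by \eqref{eq:dilog}, $\eta$ changes by $\varepsilon\,dD(z_u,z_a,z_b,z_c)$. The sign $\varepsilon$ is the same each time, since the oriented local model is the same.

Move (C) preserves $\eta$ by \eqref{eq:isotropic}. It preserves $\Vol$ because the two deleted terms cancel. Move (F) is a composition of these two. So $\eta=-\varepsilon\,d\Vol$ on the dense set of colorings with distinct colors, and hence on $\cM$.
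\end{proof}

\subsection{Proof of Theorem \ref{thm:volume}}

Only the lower bound remains. Let $L$ be an unobstructed filling of $S_\Gamma$ with $k$ singular points. Truncating the ends of $L^\circ$ gives a compact oriented $3$-manifold $Y$ with boundary $S_\Gamma\sqcup kT$. By Poincar\'e duality, $b_1(Y)\geq g+k$.

The branes are cut out of the space of local systems on $Y$ by $k$ equations, and there is at least one brane. So the branes have an irreducible component $X$ of dimension at least $g$.

Restricting a brane to $S_\Gamma$ gives the monodromy of the induced sheaf. This defines an algebraic map $r:X\to\cM$, which is injective by Theorem \ref{thm:li}. Since $\cM$ is irreducible of dimension $g$, the image of $r$ contains a nonempty Zariski open set. In particular it is dense in the classical topology.

Let $x_j:X\to\Pi$ be restriction to the $j$th link. By \eqref{eq:isotropic}, \eqref{eq:dilog} and Proposition \ref{prop:cone}, there are fixed signs for which the function
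\[
\Vol\circ r-\sum_{j=1}^k\pm D(x_j)
\]
has zero differential on the smooth locus of $X$. That locus is connected and dense, so the function is constant. Thus the values of $\Vol$ on $r(X)$, and by continuity on $\cM$, lie in an interval of length $2kv_3$.

Complex conjugation of a coloring changes the sign of $\Vol$. So these values come arbitrarily close to both $V(\Gamma)$ and $-V(\Gamma)$. Therefore $V(\Gamma)\leq kv_3$. \qed

\subsection{Obstructed fillings}

Without a brane there is no such bound. The reason is that $T$ has a cobordism to a loose Legendrian sphere, consisting of one $2$-handle \cite{DR2,DRG}. Those papers use it to give $T$ an exact cap, and the following is a direct variant of their argument; compare also \cite{L1}.

\begin{proposition}\label{prop:flexible}
Every closed connected oriented Legendrian surface $\Lambda\subset S^5$ of Maslov class zero has a Harvey-Lawson filling with exactly one singular point.
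\end{proposition}

\begin{proof}
It suffices to find a cobordism from the loose sphere to $\Lambda$. Legendrian immersions of an oriented surface in $\bR^5$ are classified by their Maslov class \cite{EMi}. So graded $1$-handles followed by a regular homotopy give an immersed exact cobordism.

We can make its number of double points even. Indeed $S^3$ has a totally real embedding in $\bC^3$, and hence a Lagrangian immersion with an even number of double points \cite{Gr}. Connected sum of Legendrian lifts with a small copy of that immersion adds those double points and one more.

Now apply \cite[Theorem 2.3]{EM}. It says that a connected exact Lagrangian immersion with a loose negative end and self-intersection index zero, in a simply connected Liouville manifold, can be made an embedding by a compactly supported Hamiltonian regular homotopy. In dimension six the index is the number of double points modulo $2$, and the complement is required to have infinite Gromov width. That holds here, since the cobordism is conical at its positive end.
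\end{proof}

\end{document}
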